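\documentclass[conference]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem,braket}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\SD}{\mathbf{SD}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Finite Coherence for the ZW Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}


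\maketitle

\begin{abstract}
The ZW calculus is complete for qubits with integer coefficients: two diagrams that denote the same matrix are connected by a sequence of rewrites. This theorem, like its extensions to other rings and to qudits, says nothing about how different sequences of rewrites are related.

In this paper, we prove that finitely many coherence laws identify all derivations with the same ends. The same is true in every higher dimension, so that the generators and rules of the ZW calculus are the beginning of a resolution with finitely many cells in each dimension. No resolution is finite altogether, since a cell of dimension $2\ell-2$ is needed for every prime $\ell$. The finiteness theorem holds for qudits of any dimension, over all finitely generated commutative rings, all finite commutative semirings, and the natural numbers. We also characterise the semirings over which it holds up to a given dimension.
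\end{abstract}

\section{Introduction}

A diagrammatic calculus is used by rewriting. One starts from a picture of a linear map, replaces a small piece with an equal one, and repeats. A completeness theorem guarantees that every true equation can be reached like this. It leaves open in how many essentially different ways.

Two rewrite strategies will usually arrive at the same result by different routes. Some of the differences are trivial: it does not matter in which order we rewrite two disjoint parts of a diagram. Others are not, as when a product of four factors is rebracketed along the two sides of a pentagon. For the rules of a monoid, Mac Lane showed that a few such shapes account for all the others \cite{maclane}. In a calculus that expresses \emph{every} matrix, it is far from clear that new shapes ever stop appearing. This suggests the following problem:
\begin{itemize}
\item \emph{decide whether the derivations of a universal calculus admit a finite complete axiomatisation, as its diagrams do.}
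\end{itemize}

The natural place to start is the \emph{ZW calculus}. Building on the study of the GHZ and W states by Coecke and Kissinger \cite{ck}, Hadzihasanovic proved that a finite set of rules is complete for qubits with integer coefficients \cite{zw}. He later extended this to all commutative rings, with a finite presentation when the ring is finitely generated \cite{thesis}. The completeness of the ZX calculus followed by translation \cite{jpv,hnw}. There are now complete calculi for qubits over commutative semirings \cite{wang} and for complex qudits \cite{zxw}, as well as minimal rule sets \cite{dvv,sv}. All of these results assert that derivations \emph{exist}. Cicala organised the rewrites of the ZX calculus into a bicategory \cite{cicala}, but we know of no finite axiomatisation of the derivations of any universal qubit calculus.

In rewriting theory, the property we are asking for is called \emph{finite derivation type}. It was introduced for monoids by Squier, Otto and Kobayashi \cite{sok}, and for string diagrams by Guiraud and Malbos \cite{gm1,gm2}; see also \cite{polygraphs}. It does not follow from finite presentability. It is usually obtained from a terminating and confluent rewrite system, which the ZW calculus is not, and for string diagrams even a finite such system is not always enough \cite{gm1}.

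In this paper, we solve the problem, together with its analogues in all dimensions. Think of the diagrams for a given matrix as the points of a space, and of rewrites as paths. Completeness says that these spaces are connected. We prove that
\begin{itemize}
\item finitely many \emph{coherence laws}, applied in context, make all of them simply connected (Corollary \ref{cor:zw});
\item finitely many further cells in each dimension make all of them contractible (Theorem \ref{thm:type});
\item the process cannot stop, whatever generators and rules one starts from (Theorem \ref{thm:sharp}).
\end{itemize}
The first two statements hold for qudits of any dimension $d\geq 2$, and for any finite complete set of rules. The coefficients may be a finitely generated commutative ring, a finite commutative semiring, or $\mathbb{N}$. For an arbitrary commutative semiring, we give a necessary and sufficient condition in each dimension, which does not depend on $d$ (Corollary \ref{cor:iff}). Our proofs establish the existence of the laws; they do not produce a list.

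We use no normal form. Instead, we show that finitely many laws suffice to \emph{control} every diagram and derivation by a classical bit. This forces a wire to behave as a direct sum of $d$ empty diagrams, and reduces the problem to one about the semiring of scalars. The use of controlled diagrams to form sums comes from \cite{jpv2,jpve}, and is developed in \cite{ayy}; see \cite{dp} for control as a structure on PROPs. Attaching cells one dimension at a time, and testing finiteness on filtered colimits, are ideas of Wall and Brown \cite{wall,brown}.

\subsubsection*{Background}
The coherence theorem for the ZW calculus can be stated with PROPs alone. Its proof, and the higher-dimensional statements, use symmetric monoidal $\infty$-categories in the sense of \cite{htt,ha}. The facts that we need about them are stated in the next section.

\section{The language}

Fix a commutative semiring $R$ and an integer $d\geq2$. The PROP $\Mat_d(R)$ has as morphisms $a\to b$ the $d^b\times d^a$ matrices over $R$, with the Kronecker product as tensor. We write $Q$ for its generating object, $\one$ for the unit, and
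\[ e_1,\ldots,e_d : Q\to\one \]
for the coordinate projections.

The category $\mathbf{Ab}_{2,\mathrm{free}}$ of \cite{zw} is $\Mat_2(\mathbb{Z})$. The diagrams of the (expanded) ZW calculus form the free self-dual compact closed PROP $\SD[\Sigma]$ on a set $\Sigma$ of five generators. These are the binary and ternary black and white vertices, interpreted as
\[ \ket{10\ldots0}+\cdots+\ket{0\ldots01}, \qquad \ket{0\ldots0}-\ket{1\ldots1}, \]
and the crossing $\ket{xy}\mapsto(-1)^{xy}\ket{yx}$. The shape of the rules will not matter to us; we only need the following.

\begin{thm}[Hadzihasanovic \cite{zw}]\label{thm:source}
The quotient of $\SD[\Sigma]$ by the finitely many rules of the expanded ZW calculus is $\Mat_2(\mathbb{Z})$.
\end{thm}

To keep track of derivations, we replace sets of morphisms by spaces. From now on, \emph{monoidal} means symmetric monoidal, and monoidal functors are strong. An $\infty$-category is \emph{$n$-truncated} if its mapping spaces are. An object $X$ is \emph{compact} if $\Map(X,-)$ preserves filtered colimits. Statements about $\pi_k$, for $k\geq1$, are meant at all base points. We rely on four groups of standard facts.

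\smallskip
\emph{(A) Filtered colimits.} Filtered colimits of monoidal $\infty$-categories are computed on objects and on mapping spaces. So any finite collection of objects, morphisms and homotopies in the colimit comes from some stage. The idempotent completion $C^\natural$ consists of the retracts of representable presheaves on $C$. It is monoidal when $C$ is, and it commutes with filtered colimits \cite[\S4.4.5, \S5.1.4]{htt}.

\smallskip
\emph{(B) Images.} Let $n\geq0$. A functor is \emph{$n$-surjective} if it is essentially surjective and, on mapping spaces, is bijective on $\pi_k$ for $k<n$ and surjective on $\pi_n$. It is \emph{$n$-faithful} if, on mapping spaces, it is injective on $\pi_n$ and bijective on $\pi_k$ for $k>n$. These two classes form a factorisation system that is compatible with products \cite[Theorem 5.3.7]{soergel}, and so lifts to monoidal $\infty$-categories. We write $\tau_nC$ for the reflection of $C$ into $n$-truncated ones. It is obtained by truncating each mapping space.

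\smallskip
\emph{(C) Modules.} Let $C$ be monoidal and idempotent complete, and let $A\in\CAlg(C)$ be a commutative algebra. Among the $A$-modules in presheaves on $C$, let $C[A]$ consist of the retracts of the free modules $A\otimes X$, for $X\in C$. It is monoidal under $\otimes_A$, the underlying objects of its modules lie in $C$, and $C[\one]=C$. An algebra map $\beta:A\to B$ induces a monoidal functor $\beta_!=B\otimes_A-$, with $\Map_B(\beta_!M,N)\simeq\Map_A(M,N)$ \cite[\S4.5]{ha}. In particular
\[ \Map_A(A\otimes X,A\otimes Y)\simeq\Map_C(X,A\otimes Y). \]
Hence $C[A]$ is $n$-truncated if $C$ is, and the construction commutes with filtered colimits of pairs $(C,A)$.

\smallskip
\emph{(D) Scalars.} An \emph{$\Einf$-semiring} is a commutative algebra in $\Einf$-monoids, for the tensor product of \cite{ggn}. The $0$-truncated ones are the commutative semirings, and those whose $\pi_0$ is a ring are the connective $\Einf$-ring spectra. For an $\Einf$-semiring $A$, let $\Mat_d(A)$ be the monoidal $\infty$-category of free $A$-modules whose rank is a power of $d$.

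Call a monoidal $\infty$-category $C$ \emph{semiadditive} if it has finite biproducts, preserved by $\otimes$ in each variable. Then $A=\End(\one)$ is an $\Einf$-semiring, and the finite sums of $\one$ form a full subcategory monoidally equivalent to the finitely generated free $A$-modules. Both are natural in monoidal functors that preserve finite sums. Indeed, the product-preserving presheaves on $C$ form an algebra over $\Einf$-monoids \cite{ggn}, to which we apply the adjunction between $A\mapsto\mathrm{Mod}_A$ and $\End(\one)$ \cite[\S4.8.5]{ha}.

\smallskip
A commutative algebra involves infinitely many coherences, but only finitely many of them are visible in a truncated category. We record the form of this principle that we will use.

\begin{lem}[Algebras]\label{lem:alg}
\begin{enumerate}[label=(\alph*)]
\item The construction $C\mapsto\CAlg(C)$ preserves filtered colimits of $n$-truncated monoidal $\infty$-categories.
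\item Let $\cV$ be monoidal and $n$-truncated, with filtered colimits preserved by $\otimes$. If $B\in\CAlg(\cV)$, and $B^{\otimes k}$ is compact in $\cV$ for all $k\geq0$, then $B$ is compact in $\CAlg(\cV)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) In an $n$-truncated $C$, commutative algebras are the same as $\mathbb{E}_k$-algebras for $k>n+1$ \cite[Corollary 5.1.1.7]{ha}. These are obtained by iterating $k$ times the construction $\Alg$ of associative algebras \cite[Theorem 5.1.2.2]{ha}, and $\Alg(C)$ is again monoidal and $n$-truncated. So it suffices to treat $\Alg$.

Nonunital associative algebras in $C$ are the same as nonunital $\mathbb{A}_{n+3}$-algebras. Such a structure on an object $X$ is built in finitely many steps, each of which extends a map into some $\Map(X^{\otimes m},X)$ from the boundary of an associahedron to its interior \cite[\S4.1.6]{ha}; see also \cite{liu}. Thus the space of nonunital algebras commutes with filtered colimits. So does the space of their morphisms, which are the algebras in the arrow category of $C$. Finally, $\Alg(C)$ is the subcategory of those nonunital algebras that have a unit in the homotopy category, and those morphisms that preserve it \cite[\S5.4.3]{ha}. Both conditions are witnessed by finitely many morphisms and homotopies.

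(b) Let $\cV_0\subseteq\cV$ be the full subcategory on the tensor powers of $B$. For $A\in\CAlg(\cV)$, the slice $\cV_0/A$ is monoidal and $n$-truncated, and $\Map_{\CAlg}(B,A)$ is the fibre of $\CAlg(\cV_0/A)\to\CAlg(\cV_0)$ over $B$ \cite[\S2.2.2]{ha}. The objects of $\cV_0$ are compact, so $A\mapsto\cV_0/A$ preserves filtered colimits. Now apply (a).
\end{proof}

\section{The rules}

We begin with rules between derivations. Let $\cG$ be the PROP enriched in groupoids that is obtained from $\SD[\Sigma]$ by freely adjoining an isomorphism $l\to r$ for each rule $l=r$. Its isomorphisms are the \emph{derivations}. Each is a finite sequence of \emph{steps}, a step being a rule applied forwards or backwards in a context. Only structural identifications are made: a step cancels its reverse, steps in disjoint parts of a diagram commute, and contexts may be deformed as in $\SD[\Sigma]$.

\begin{dfn}
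A \emph{coherence law} is a pair of derivations with the same source and the same target. A set of laws is \emph{complete} if the congruence that it generates, under concatenation of derivations and plugging into contexts, identifies all such pairs.
\end{dfn}

The same definition applies to any PROP given by finitely many generators and structural equations, together with finitely many rules. We call this a \emph{finite calculus}. It \emph{presents} the quotient of the PROP by the rules.

Generators, rules and laws are the first three terms of a sequence. Let $K$ be a monoidal $\infty$-category with a chosen object $Q$, and consider a map
\[ S^{k-1}\to\Map_K(Q^{\otimes a},Q^{\otimes b}), \]
where $S^{-1}=\emptyset$. To \emph{attach a $k$-cell} along it is to form the universal monoidal $\infty$-category under $K$ in which the map is extended over the disc $D^k$. Formally, let $[X]$ be the free monoidal $\infty$-category on two objects and a space $X$ of morphisms from the first to the second. Then we take a pushout along $[S^{k-1}]\to[D^k]$.

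A \emph{complex} is obtained from the free monoidal $\infty$-category on one object $Q$ by successively attaching cells. Its $0$-cells are generators, its $1$-cells are rules, and its homotopy category is the PROP that they present. Two properties follow from the universal property, by (A) and (B) respectively:
\begin{itemize}
\item a complex with finitely many cells is compact among monoidal $\infty$-categories;
\item attaching $(n+1)$-cells gives an $n$-surjective functor.
\end{itemize}

\begin{dfn}
Let $K$ be a complex, and $q:K\to\Mat_d(R)$ a monoidal functor that preserves $Q$. For a matrix $f$, let $K_f$ be the fibre over $f$ of the relevant mapping space of $K$. We call $K$
\begin{itemize}
\item a \emph{finite $n$-presentation} if it has finitely many cells, all of dimension at most $n$, and every $K_f$ is $(n-1)$-connected;
\item a \emph{resolution} if every $K_f$ is contractible.
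\end{itemize}
\end{dfn}

Here, $(-1)$-connected means nonempty. So a finite $0$-presentation is a finite universal set of generators, and a finite $1$-presentation adds a finite, sound and complete set of rules. Theorem \ref{thm:source} says that the ZW calculus, with the cup and cap and their equations counted as cells, is a finite $1$-presentation of $\Mat_2(\mathbb{Z})$.

The corresponding condition on the coefficients is the following.

\begin{dfn}
A commutative semiring $R$ is \emph{$n$-finite} if, whenever $R$ is the filtered colimit of $n$-truncated $\Einf$-semirings $A_i$, one of the maps $A_i\to R$ has a section.
\end{dfn}

An $n$-finite semiring is $k$-finite for all $k\leq n$. Being $0$-finite is the same as being finitely presented, because every semiring is a filtered colimit of finitely presented ones, and these are closed under retracts.

\subsection*{Derived facts}

\begin{prop}\label{prop:finite}
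Finitely generated commutative rings, finite commutative semirings, and $\mathbb{N}$ are $n$-finite for all $n$.
\end{prop}
\begin{proof}
The sphere spectrum is Noetherian, by Serre's finiteness theorem \cite{serre}. Lurie's Hilbert basis theorem \cite[Proposition 7.2.4.31]{ha} then says that a finitely generated commutative ring $R$ is almost of finite presentation over it. This means that $R$ is compact among $n$-truncated connective $\Einf$-rings, for each $n$. If $R=\colim A_i$, then $\pi_0A_i$ eventually contains $-1$, so the identity of $R$ factors through some $A_i$.

Let $R$ be finite. Lemma \ref{lem:alg}(b), applied to $n$-truncated spaces, shows that $(R,+)$ is compact among $n$-truncated $\Einf$-monoids. The compact objects there are the retracts of finite colimits of free monoids on finite sets, so they include the unit and are closed under tensor product. A second application of Lemma \ref{lem:alg}(b) shows that $R$ is compact among $n$-truncated $\Einf$-semirings.

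For $\mathbb{N}$, make the first application in $n$-truncated associative monoids, with the cartesian product. Their commutative algebras are again the $n$-truncated $\Einf$-monoids. Each $\mathbb{N}^k$ is compact there, since its delooping is a product of $k$ copies of the finite $\infty$-category freely generated by one endomorphism.
\end{proof}

\begin{lem}[Generators]\label{lem:gen}
$\Mat_d(R)$ has a finite $0$-presentation if and only if $R$ is finitely generated.
\end{lem}
\begin{proof}
The entries of a set of generating matrices generate $R$. Conversely, fix a finite generating set of $R$ that contains $0$, and let $[d]=\{1,\ldots,d\}$. Take the matrices of the functions $[d]^a\to[d]^b$ for $a,b\leq2$, their transposes, and the rows $(r,1,\ldots,1)$ for $r$ in the generating set.

Copying, discarding, constants and binary operations generate all functions $[d]^a\to[d]^b$, so we get all of these and their transposes. By copying the input, testing whether it is a given basis vector, and applying a row to the answer, we multiply that basis vector by $r$. So we get all diagonal matrices $\Delta$ whose entries are monomials in the generators. Finally, write the entries of a matrix as sums of monomials. List all the monomials along a diagonal, and pad with zeros up to a power of $d$. The matrix is then $G\Delta H^{\mathsf{T}}$, where the functions $G$ and $H$ record the row and column of each monomial.
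\end{proof}

Our diagrams have no primitive notion of sum. The next lemma recovers one from a property of the wire.

\begin{lem}[Sums]\label{lem:sums}
\begin{enumerate}[label=(\alph*)]
\item Let $E$ be a monoidal $\infty$-category whose objects are the tensor powers of a self-dual object $Q$. Suppose that there are $e_1,\ldots,e_d:Q\to\one$ and $z:\one\to\one$, with $zz\simeq z$ and $ze_1\simeq ze_2$, such that
\begin{align*}
\rho:\Map(\one,Q\otimes Y)&\to\Map(\one,Y)^d,\\
\psi&\mapsto\big((e_i\otimes\id_Y)\,\psi\big)_i
\end{align*}
is an equivalence for all $Y$. Then $E^\natural$ is semiadditive, the $e_i$ exhibit $Q$ as $\one^{\oplus d}$, and $E\simeq\Mat_d(\End(\one))$.
\item A monoidal functor between semiadditive monoidal $\infty$-categories preserves finite sums as soon as it preserves the product of $d$ copies of $\one$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By duality, the $e_i$ give equivalences $\Map(X,Q\otimes Y)\simeq\Map(X,Y)^d$ for all $X$ and $Y$. So, among presheaves, $Q^{\otimes k}$ is the product of $d^k$ copies of $\one$. Every nonempty finite product of representables is a retract of such a product, and therefore lies in $E^\natural$.

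We show that the terminal presheaf is in $E^\natural$ too. Let $M=\Map(X,\one)$, which is nonempty. Since $ze_1\simeq ze_2$, the first two projections $M^d\to M$ become homotopic after composing with $z$. Fixing all coordinates but the first, we see that $z:M\to M$ is homotopic to a constant. Hence the presheaf
\[ \colim\big(\one\xrightarrow{z}\one\xrightarrow{z}\cdots\big) \]
is terminal. The homotopy $zz\simeq z$ gives a map from this colimit to $\one$, which makes it a retract of $\one$.

So $E^\natural$ has finite products. Its objects are retracts of dualisable objects, hence dualisable. It follows that it has finite coproducts as well, and that $\otimes$ preserves both. Houston proved that finite products in a compact closed category are biproducts \cite{houston}. Applying this to the homotopy category, which detects equivalences, we find that $E^\natural$ is semiadditive. The last claim follows from (D).

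(b) Call the functor $G$. By tensoring, it preserves the $d$-th power of every object. In particular, the diagonal $G0\to(G0)^d$ is invertible, so $G0$ is a zero object. Thus $G$ preserves zero morphisms, and with them the injections and the codiagonal of a $d$-th power. Now $f+g$ is the composite of $(f,g,0,\ldots,0)$ with the codiagonal. So $G$ preserves sums of morphisms, and therefore biproducts.
\end{proof}

\section{Coherence}

Write $P=\Mat_d(R)$. Until the end of the proof of Theorem \ref{thm:ext}, fix $n\geq0$ and a finite $n$-presentation $q:K\to P$. Choose morphisms $e_1,\ldots,e_d$ and $z$ of $K$ lying over the coordinate projections and the scalar $0$. They define maps $\rho$, as in Lemma \ref{lem:sums}, in $K$ and in every monoidal $\infty$-category under it.

Let $\Gamma$ be a set of representatives for the homotopy classes of maps $S^n\to K_f$, as $f$ ranges over all matrices. For $n=0$, these are true equations; for $n=1$, they are cycles of rewrites. A functor \emph{kills} such a sphere if its image is homotopic to a constant.

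For finite $I\subseteq\Gamma$, let $K_I$ be obtained by attaching an $(n+1)$-cell along each sphere in $I$. Since $P$ has discrete mapping spaces, $q$ extends uniquely to $K_I$. Put
\[ \cC_I=(\tau_nK_I)^\natural, \]
and let $\kappa:K\to\cC_I$ be the canonical functor. On mapping spaces, $\kappa$ is bijective on $\pi_k$ for $k<n$ and surjective on $\pi_n$. Every sphere is killed at some stage, so
\[ \colim_I\,\cC_I\simeq P^\natural. \]
Our task is to find a finite $I$ for which $\kappa$ kills all of $\Gamma$; then $K_I$ is a finite $(n+1)$-presentation.

We first describe some structure in the ordinary category $P^\natural$. It contains the algebras of functions
\[ D=R^{\{0,1\}},\qquad T=R^{\{0,1,\ldots,d\}}. \]
A $D$-module is a pair of objects, and a $T$-module is a family indexed by $t\in\{0,\ldots,d\}$. Let $\varepsilon_0,\varepsilon_1:D\to\one$ and $v_1,\ldots,v_d:T\to\one$ be the evaluations at the indicated points. Let $\alpha_1,\ldots,\alpha_d$ and $\alpha$ be the algebra maps $D\to T$ given by precomposition with the indicator functions of $t=1,\ldots,t=d$ and of $t\neq0$. Then
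\begin{equation}\label{eq:points}
v_j\alpha=\varepsilon_1,\qquad v_j\alpha_i=\begin{cases}\varepsilon_1&\text{if }i=j,\\ \varepsilon_0&\text{if }i\neq j.\end{cases}
\end{equation}
Finally, let $u$ denote the \emph{trivial} monoidal functor, with any target, which is constant at the unit.

\begin{lem}[Control]\label{lem:control}
For some finite $I$, the algebras $D$ and $T$, the maps above, and the equations (\ref{eq:points}) lift to $\CAlg(\cC_I)$. Moreover, $I$ can be chosen so that there are
\begin{enumerate}[label=(\alph*)]
\item a monoidal functor $\Phi:K\to\cC_I[D]$, lifting $(u,q)$, with monoidal equivalences $\varepsilon_{0!}\Phi\simeq u$ and $\varepsilon_{1!}\Phi\simeq\kappa$;
\item a monoidal equivalence
\[ \theta:\bigotimes_{i=1}^d\alpha_{i!}\Phi\longrightarrow\alpha_!\Phi \]
of functors $K\to\cC_I[T]$, such that each $v_{j!}\theta$ is homotopic to the identity of $\kappa$ under (\ref{eq:points}) and (a);
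\end{enumerate}
and so that
\begin{enumerate}[label=(\alph*),resume]
\item the map of $D$-modules $g':\Phi Q\to T$ is an equivalence, where $T$ is a $D$-module through $\alpha$, and $g'$ is adjoint to
\[ g=\Big(\bigotimes_i\alpha_{i!}\Phi e_i\Big)\circ\theta_Q^{-1}:\alpha_!\Phi Q\to T. \]
\end{enumerate}
\end{lem}
\begin{proof}
The first claim is Lemma \ref{lem:alg}(a). By (C), and because $K$ is compact, the spaces of monoidal functors from $K$ to $\cC_I$, $\cC_I[D]$ and $\cC_I[T]$ commute with the colimit over $I$. The data in (a) and (b) are finitely many points, paths and homotopies of paths in these spaces. Condition (c) asks that one underlying morphism of $\cC_I$ be invertible. So it is enough to find all of this in $P^\natural$.

There, take $\Phi=(u,q)$. The functor $\alpha_{i!}\Phi$ is $q$ at $t=i$, and $u$ elsewhere. So both functors in (b) are $u$ at $t=0$, and $q$ elsewhere, and we let $\theta$ be the evident identification. The map $g$ is the identity of $R$ at $t=0$, and $e_j$ at $t=j$. Therefore $g'$ is the map $(R,R^d)\to(R,R^d)$ with components $\id$ and $(e_1,\ldots,e_d)$, which is the identity.
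\end{proof}

\begin{remark}
In pictures, $\Phi$ attaches a control wire to every diagram, and to every derivation. When the control is $1$, we see the original diagram. When it is $0$, all wires become one-dimensional and all vertices act trivially. The equivalence $\theta$ says that $d$ controlled copies of a diagram, at most one of which is switched on, can be merged into one.
\end{remark}

We fix such an $I$, and carry this structure forward to all finite $J\supseteq I$. The main consequence is that the controlled version of a state is determined by those of its $d$ components.

\begin{lem}[Splitting]\label{lem:split}
For each $Y\in K$, there is a map
\[ w:\Map_D(\one,\Phi Y)^d\to\Map_D(\one,\Phi(Q\otimes Y)) \]
together with homotopies
\begin{align}
\Phi&\simeq w\circ\Phi^d\circ\rho &&\text{on }\Map_K(\one,Q\otimes Y),\label{eq:inj}\\
\kappa^d&\simeq\rho\circ\varepsilon_{1!}\circ w\circ\Phi^d &&\text{on }\Map_K(\one,Y)^d.\label{eq:surj}
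\end{align}
\end{lem}
\begin{proof}
Define
\begin{align*}
\Lambda:\Map_D(\one,\Phi Q\otimes\Phi Y)&\to\Map_T(\one,\alpha_!\Phi Y),\\
\varphi&\mapsto(g\otimes\id)\circ\alpha_!\varphi.
\end{align*}
By adjunction, the target is $\Map_D(\one,T\otimes_D\Phi Y)$, and $\Lambda$ is composition with $g'\otimes_D\id$. So $\Lambda$ is an equivalence, by Lemma \ref{lem:control}(c). Set
\[ w(\varphi_1,\ldots,\varphi_d)=\Lambda^{-1}\Big(\theta_Y\circ\bigotimes_i\alpha_{i!}\varphi_i\Big). \]

For $\psi:\one\to Q\otimes Y$, we use the naturality of $\theta$, then its monoidality, then the definition of $g$:
\begin{align*}
\Lambda(\Phi\psi)&\simeq(g\otimes\id)\circ\theta_{Q\otimes Y}\circ\bigotimes_i\alpha_{i!}\Phi\psi\\
&\simeq(g\theta_Q\otimes\theta_Y)\circ\bigotimes_i\alpha_{i!}\Phi\psi\\
&\simeq\theta_Y\circ\bigotimes_i\alpha_{i!}\Phi\big((e_i\otimes\id)\,\psi\big).
\end{align*}
A natural transformation gives commuting squares of mapping spaces, so these are homotopies of maps in the variable $\psi$. This proves (\ref{eq:inj}).

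Next, let $\chi_1,\ldots,\chi_d:\one\to Y$, and put $\varphi=w(\Phi\chi_1,\ldots,\Phi\chi_d)$. By definition,
\[ (g\otimes\id)\circ\alpha_!\varphi\simeq\theta_Y\circ\bigotimes_i\alpha_{i!}\Phi\chi_i. \]
Apply $v_{j!}$. By (\ref{eq:points}) and Lemma \ref{lem:control}, the right-hand side becomes $\kappa\chi_j$, and $g$ becomes $\kappa e_j$. Thus
\[ (\kappa e_j\otimes\id)\circ\varepsilon_{1!}\varphi\simeq\kappa\chi_j, \]
again as maps in the variables $\chi_i$. This is the $j$-th coordinate of (\ref{eq:surj}).
\end{proof}

Equation (\ref{eq:inj}) concerns controlled states, so it does not give us sums in $\cC_J$ itself. We pass instead to the image of $\Phi$. Using (B), factor $\Phi$, functorially in $J$, as
\[ K\xrightarrow{\ \lambda\ }E_J\longrightarrow\cC_J[D], \]
with the first functor $n$-surjective and the second $n$-faithful. Then $E_J$ is $n$-truncated. Its mapping spaces have the same $\pi_k$ as those of $K$ for $k<n$, and their $\pi_n$ is the image of $\pi_n$ under $\Phi$. Since $\varepsilon_{1!}\Phi\simeq\kappa$, the functor $\kappa$ factors through $\lambda$. In particular, $q$ factors through a functor $E_J\to P$.

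The limiting functor $(u,q)$ kills every sphere in $\Gamma$. Hence each of them is killed by $\Phi$, and so by $\lambda$, at some stage. It follows that
\begin{equation}\label{eq:colim}
\colim_J\,E_J\simeq P.
\end{equation}

\begin{lem}[Image]\label{lem:image}
For all sufficiently large $J$, the $\infty$-category $E_J$ satisfies the hypotheses of Lemma \ref{lem:sums}(a).
\end{lem}
\begin{proof}
The self-duality of $Q$ and the relations $zz\simeq z$, $ze_1\simeq ze_2$ are finite data that exist in $P$. By (\ref{eq:colim}), they exist in $E_J$ for large $J$.

It remains to show that $\rho$ is an equivalence for every $Y$. If $n\geq1$, it is bijective on $\pi_0$, since the homotopy category of $E_J$ is $P$. All the $\pi_k$ with $k\neq0,n$ vanish. So we only need to consider $\pi_n$.

\emph{Injectivity.} Every class in $\pi_n\Map_{E_J}(\one,Q\otimes Y)$ comes from $K$. Suppose that $\gamma$ and $\gamma'$ are classes in $K$ with $\rho\lambda\gamma=\rho\lambda\gamma'$. Then $\Phi^d\rho\gamma=\Phi^d\rho\gamma'$. By (\ref{eq:inj}), $\Phi\gamma=\Phi\gamma'$, which means that $\lambda\gamma=\lambda\gamma'$.

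\emph{Surjectivity.} Since $\kappa^d$ is surjective on $\pi_n$, equation (\ref{eq:surj}) shows that $\rho$ is surjective on $\pi_n$ in $\cC_I$, and therefore in $K_I$. When $n\geq1$, this holds at every base point, because $\kappa^d$ and $\rho$ are bijective on $\pi_0$. Take $J$ so large that $\lambda$ kills the finitely many spheres in $I$. Then $\lambda$ extends to a functor $K_I\to E_J$. This is surjective on $\pi_n$, because $\lambda$ is, and it commutes with $\rho$. So $\rho$ is surjective on $\pi_n$ in $E_J$.

None of the conditions on $J$ depends on $Y$.
\end{proof}

We can now climb one dimension.

\begin{thm}\label{thm:ext}
If $R$ is $n$-finite, then every finite $n$-presentation of $\Mat_d(R)$ becomes a finite $(n+1)$-presentation after attaching finitely many $(n+1)$-cells.
\end{thm}
\begin{proof}
Restrict to those $J$ for which Lemma \ref{lem:image} holds, and let $A_J$ be the $n$-truncated $\Einf$-semiring of endomorphisms of $\one$ in $E_J^\natural$. The transition functors, and the functors to $P^\natural$, preserve the $e_i$. By Lemma \ref{lem:sums}(b), they preserve finite sums. So (D) gives equivalences $E_J\simeq\Mat_d(A_J)$, natural in $J$ and compatible with the functors to $P=\Mat_d(R)$. By (\ref{eq:colim}),
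\[ \colim_J\,A_J\simeq R. \]

Since $R$ is $n$-finite, some $A_J\to R$ has a section. Extending scalars along it, we obtain a monoidal section $\sigma:P\to E_J$ of the functor $E_J\to P$.

The two monoidal functors $\lambda,\sigma q:K\to E_J$ both become equivalent to $q$ in the colimit (\ref{eq:colim}). As $K$ is compact, they are already equivalent at some finite stage $J'$. But $\sigma q$ kills every sphere in $\Gamma$. Hence so does $\lambda:K\to E_{J'}$, and so does $\kappa:K\to\cC_{J'}$, which factors through it. Thus $K_{J'}$ is a finite $(n+1)$-presentation.
\end{proof}

The hypothesis on $R$ is exactly the right one.

\begin{cor}\label{cor:iff}
Let $R$ be a commutative semiring, $d\geq2$, and $n\geq0$. Then $\Mat_d(R)$ has a finite $(n+1)$-presentation if and only if $R$ is $n$-finite. In particular, it has a finite complete axiomatisation if and only if $R$ is finitely presented.
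\end{cor}
\begin{proof}
An $n$-finite semiring is finitely generated, and $k$-finite for all $k\leq n$. So we can start from Lemma \ref{lem:gen} and apply Theorem \ref{thm:ext} repeatedly.

Conversely, let $K$ be a finite $(n+1)$-presentation, so that $\tau_nK\simeq P$. Suppose that $R=\colim A_i$, with each $A_i$ $n$-truncated. Then $P=\colim\Mat_d(A_i)$. By compactness, $q$ lifts to some $\Mat_d(A_i)$. The lift factors through $\tau_nK$, giving a monoidal section $L:P\to\Mat_d(A_i)$. The map
\[ (Le_1,\ldots,Le_d):LQ\to\one^{\oplus d} \]
is invertible in the colimit, so we may assume that it is invertible at stage $i$. By Lemma \ref{lem:sums}(b), $L^\natural$ preserves finite sums. By (D), it induces a section $R\to A_i$.
\end{proof}

\begin{thm}[Finite type]\label{thm:type}
Let $d\geq2$, and let $R$ be a finitely generated commutative ring, a finite commutative semiring, or $\mathbb{N}$. Then $\Mat_d(R)$ has a resolution with finitely many cells in each dimension. Every finite $n$-presentation extends to such a resolution by attaching only cells of dimension greater than $n$. In particular, the ZW calculus extends to one, with no new generators or rules.
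\end{thm}
\begin{proof}
By Proposition \ref{prop:finite}, Theorem \ref{thm:ext} applies in every dimension. Start from the given presentation, or from that of Lemma \ref{lem:gen}, and take the colimit of the resulting sequence. Each of its fibres is a sequential colimit of spaces of unbounded connectivity, hence contractible. The last claim follows from Theorem \ref{thm:source}.
\end{proof}

By Lemma \ref{lem:gen}, the theorem covers every commutative ring over which it could hold. We now translate its first new case into a statement about ordinary derivations.

\begin{cor}[Coherence of the ZW calculus]\label{cor:zw}
The ZW calculus has a finite complete set of coherence laws. So does every finite calculus that presents $\Mat_d(R)$, for $d$ and $R$ as in Theorem \ref{thm:type}.
\end{cor}
\begin{proof}
We use the notation of the ZW calculus; the general case is identical. Let $K^0$ be the complex with a $0$-cell for each generator, including the cup and cap, and a $1$-cell for each structural equation. Its homotopy category is $\SD[\Sigma]$. Attaching a $1$-cell for each rule gives a finite $1$-presentation $K$.

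Regard $\cG$ as a monoidal $\infty$-category, by taking the nerves of its groupoids. The composite $K^0\to\SD[\Sigma]\to\cG$ extends to a functor $G:K\to\cG$ that sends each rule to the corresponding isomorphism.

We claim that $G$ is surjective on $\pi_1$. Take a closed derivation. By lifting its context to $K^0$, each of its steps lifts to a path in $K$ with both ends in $K^0$. In cyclic order, the end of one path and the start of the next have the same image in $\SD[\Sigma]$. So they are joined by a path in $K^0$, which $G$ sends to an identity. Concatenating all these paths gives the required loop.

By Theorem \ref{thm:ext}, there are finitely many loops in $K$ such that attaching $2$-cells along them gives a complex $K'$ whose mapping spaces have trivial $\pi_1$. For each of these loops, take the law that equates its image under $G$ with the empty derivation. Let $\cG'$ be the quotient of $\cG$ by these laws. The functor $K\to\cG'$ is surjective on $\pi_1$. It also extends to $K'$, so it is trivial on $\pi_1$. Hence every closed derivation is an identity in $\cG'$, and any two derivations with the same ends are equal.
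\end{proof}

\begin{remark}
The corollary applies to any finite presentation of the Clifford+T fragment of the ZX calculus, whose semantics is $\Mat_2(\mathbb{Z}[\frac12,e^{i\pi/4}])$ \cite{jpv}. It also applies to the two further examples discussed in \cite{zw}: matrices modulo $m$, and relations, for which $R$ is the Boolean semiring.
\end{remark}

It is natural to hope for more: that, with a clever choice of generators and rules, finitely many cells in total might do. This is ruled out by the stable homotopy groups of spheres.

\begin{thm}\label{thm:sharp}
Let $\ell$ be a prime, and let $K$ be a complex over $\Mat_d(\mathbb{Z})$, finite or not, in which every $K_f$ is $(2\ell-3)$-connected. Then $K$ has a cell of dimension $2\ell-2$. In particular, $\Mat_d(\mathbb{Z})$ has no resolution of bounded dimension.
\end{thm}
\begin{proof}
Let $\mathbb{S}$ be the sphere spectrum, and let $B$ be the $(2\ell-3)$-truncation of its localisation at $\ell$. By Serre \cite{serre}, the only nonzero homotopy groups of $B$ are
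\[ \pi_0B=\mathbb{Z}_{(\ell)},\qquad\pi_{2\ell-3}B=\mathbb{Z}/\ell, \]
and the unit $\mathbb{S}\to B$ is surjective on the second.

Suppose that $K$ has no cell of dimension $2\ell-2$. We lift the functor $K\to\Mat_d(\mathbb{Z}_{(\ell)})$ to $\Mat_d(B)$, one cell at a time, sending $Q$ to $B^{\oplus d}$. On mapping spaces, the fibres of $\Mat_d(B)\to\Mat_d(\mathbb{Z}_{(\ell)})$ are connected, and have homotopy only in degree $2\ell-3$. The obstruction to lifting a $k$-cell lies in $\pi_{k-1}$ of such a fibre. So all the obstructions vanish.

The lift factors through $\tau_{2\ell-3}K\simeq\Mat_d(\mathbb{Z})$, giving a monoidal functor $L:\Mat_d(\mathbb{Z})\to\Mat_d(B)$. The matrix $(Le_1,\ldots,Le_d)$ is invertible over $\pi_0B$, hence over $B$. By Lemma \ref{lem:sums}(b) and (D), $L$ induces a map of $\Einf$-rings $\mathbb{Z}\to B$. Then the unit $\mathbb{S}\to B$ factors through $\mathbb{Z}$, so it is zero on $\pi_{2\ell-3}$. This is a contradiction.
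\end{proof}

\section{Conclusions and outlook}

We have shown that the completeness of the ZW calculus is the first of an infinite sequence of finiteness theorems. Finitely many laws account for all coincidences between derivations, finitely many cells account for all coincidences between those laws, and so on. Over the integers, the sequence never ends. How far it goes over another semiring depends only on that semiring, and not on the dimension of the wires or on the choice of rules.

The clearest limitation of the proof is that it gives no bound on the size of the laws. It does indicate where to look for them. Lemma \ref{lem:control} asks for the coherence of copying a classical wire, and for the compatibility of each rule with control and with merging. Beyond a few structural laws, what remains comes from the arithmetic of the scalars. It would be useful to extract from this a short list for the original rules, which a proof assistant could use to compare derivations.

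One may also ask how few cells are needed in each dimension. This would carry the work on minimal rule sets \cite{dvv,sv} upwards. Theorem \ref{thm:sharp} uses only the first $\ell$-torsion in the stable homotopy of spheres, and we expect that much better lower bounds can be found by using more.

Finally, \cite{zw} closes by asking for a geometry that underlies the GHZ and W states. Our results do not supply one, but they constrain the possible answers. Any cell complex of diagrams and deformations that resolves integer qubits must have cells in arbitrarily high dimensions, and it need only have finitely many in each.

\end{document}
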